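# Free waves and weakly localized parts: a short proof of the Soffer–Wu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soffer and Wu constructed the free channel wave operator for Schrödinger equations with general interactions and non-radial data. For localized and charge transfer interactions, they showed that every bounded solution is asymptotically a free wave plus weakly localized parts. We give short, self-contained proofs of all three of their theorems, without propagation observables, commutator estimates or incoming/outgoing operators. The central step uses Plancherel's theorem and the fact that a line meets a convex set in an interval. The proofs also give more. Weak localization holds for every decay rate $\delta>1$, instead of $\delta>2$. In the charge transfer case, the radius $t^{1/2+\epsilon}$ can be replaced by any function tending to infinity.

## 1. Results and background

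### Setting

Write $P=-i\nabla$ and $U(t)=e^{it\Delta}$ on $\mathbb R^n$. The norm of $L^2(\mathbb R^n)$ is $\|\cdot\|$, and $\|\cdot\|_S$ is the $L^2$ norm over a set $S$. Inner products are linear in the first argument.

Throughout, $\psi$ is a weak solution of

$$
i\partial_t\psi=-\Delta\psi+f,\qquad \sup_{t\ge0}\|\psi(t)\|<\infty .
$$

In [SW] the source is $f=\mathcal N(x,t,\psi)\psi$, where $\mathcal N$ may be nonlinear and complex-valued. We use only bounds on $f$.

Put $\phi(t)=U(-t)\psi(t)$. As in [SW], the equation is understood through Duhamel's formula: for Schwartz functions $h$ and $0\le a\le b$,

$$
\langle \phi(b)-\phi(a),h\rangle=-i\int_a^b\langle f(s),U(s)h\rangle\,ds. \tag{1}
$$

When $f$ is bounded in $L^2$, this says that $\phi(b)-\phi(a)=-i\int_a^bU(-s)f(s)\,ds$ in $L^2$.

Fix a smooth real function $\chi$ with $\chi(x)=1$ for $|x|\le\frac12$ and $\chi(x)=0$ for $|x|\ge1$. Since $U(t)xU(-t)=x-2tP$, we have

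$$
U(-t)\,\chi\Big(\frac{x-2tP}{t^\alpha}\Big)\psi(t)=\chi(x/t^\alpha)\,\phi(t),
$$

$$
U(-t)\,\chi\Big(\frac{x-2tP}{t^\alpha}\Big)\big(1-\chi(t^\beta P)\big)\psi(t)=\chi(x/t^\alpha)\big(1-\chi(t^\beta P)\big)\phi(t).
$$

The *free channel wave operators* $\Omega_\alpha^*\psi(0)$ and $\Omega^*_{\alpha,\beta}\psi(0)$ of [SW] are the strong limits of these two expressions as $t\to\infty$.

### The theorems

**Theorem A (integrable interactions).** *Let $n\ge3$ and $\sup_t\|f(t)\|_{L^1}<\infty$. Then $\phi(t)$ has a weak limit $\psi_+$ in $L^2$, and*

$$
\|\chi(x/t^\alpha)\phi(t)-\psi_+\|\to0\qquad\text{for all }0<\alpha<1-2/n .
$$

**Theorem B (localized interactions).** *Let $n\ge1$, $\delta>1$ and $\sup_t\|\langle x\rangle^\delta f(t)\|<\infty$. Put $\kappa_0=\max\{1/2,1/\delta\}$. Then $\phi(t)$ has a weak limit $\psi_+$ in $L^2$, and the following hold.*

*(i) If $\alpha,\beta>0$ and $\max\{\alpha,\kappa_0\}<1-\beta$, then*

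$$
\big\|\chi(x/t^\alpha)\big(1-\chi(t^\beta P)\big)\phi(t)-\psi_+\big\|\to0 .
$$

*(ii) Put $r(t)=\psi(t)-U(t)\psi_+$. If $\kappa_0<\kappa<1$, then for all large $t$,*

$$
\|r(t)\|_{|x|\ge4t^\kappa}\le\|r(0)\|_{|x|\ge t^\kappa/2}+Ct^{1-\kappa\delta}.
$$

*(iii) If $\kappa_0<\kappa<1$ and $\psi_{wl}(t)=\chi\big(x/(1+t)^\kappa\big)\psi(t)$, then*

$$
\|\psi(t)-U(t)\psi_+-\psi_{wl}(t)\|\to0,\qquad \langle |x|\psi_{wl}(t),\psi_{wl}(t)\rangle\le C(1+t)^\kappa .
$$

**Theorem C (moving interactions).** *Let $n\ge5$, $v_1,\dots,v_N\in\mathbb R^n$ and $f=f_1+\dots+f_N$, where for each $j$*

$$
\sup_t\Big(\|f_j(t)\|_{L^1}+\|f_j(t)\|_{H^1}+\big\||x-tv_j|f_j(t)\big\|\Big)<\infty. \tag{2}
$$

*Let $\psi_+$ be as in Theorem A, and let $R(t)$ be any positive function tending to infinity. Then there are functions $\psi_j(t)$, bounded in $L^2$ and supported in $|x-tv_j|\le R(t)$, such that*

$$
\Big\|\psi(t)-U(t)\psi_+-\sum_{j=1}^N\psi_j(t)\Big\|\to0 .
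$$

*In particular, $\langle|x-tv_j|\psi_j(t),\psi_j(t)\rangle\le CR(t)$.*

These statements contain the three theorems of [SW] in full.

- **Theorem 2.4 of [SW]** is Theorem A. The wave operator is independent of $\alpha$ because it equals $\psi_+$.
- **Theorem 2.10 of [SW]** assumes $\langle x\rangle^\delta\mathcal N\in L^\infty_{x,t}$, which implies the hypothesis of Theorem B. Its range $0<\beta<\alpha<(\delta-1)/(4\delta)$ lies inside that of (i), and the limit is again independent of the parameters. Its decomposition is (iii) with $\delta>2$ and $\kappa=\frac12+\epsilon$.
- **Theorem 2.13 of [SW]** has $f_j=V_j(x-tv_j,t)\psi$, with $\psi$ bounded in $H^1$ and $\langle x\rangle^\delta V_j$ bounded in $W^{1,\infty}$ for some $\delta\ge n+1$. Cauchy–Schwarz and the product rule give (2). Take $R(t)=t^{1/2+\epsilon}$ for $t\ge1$.

Here, as in those theorems, the localized parts may tend to zero. They do so when $f=0$.

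### Previous work

Enss [E] proved asymptotic completeness by evolving outgoing states forward in time and incoming states backward. Davies [D] gave a version using coherent states, and Kitada and Yajima [KY] treated time-dependent potentials.

For nonlinear equations, Tao [T1, T2] defined the radiation as a weak limit and studied the remainder. In dimensions $n\ge5$ he localized it by the double Duhamel argument (see also [CKSTT]). Liu and Soffer [LS] treated general localized interactions with radial data in $\mathbb R^3$.

Soffer and Wu [SW] removed the radial assumption and treated all dimensions. Theirs is the simplest proof I know at this generality, and it has three stages.

1. The wave operators are constructed from propagation observables and commutator estimates.
2. The exterior solution is split into outgoing, incoming and low-frequency pieces, using an angular partition of unity. The pieces are controlled by several oscillatory integral operator bounds.
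3. For charge transfer, an almost orthogonality estimate separates the centres, and both earlier stages are repeated at each centre.

Later papers obtain finer conclusions under further assumptions, for radial data with $n\ge5$ [SW2] and for $n=1$ [SS]. They also use propagation estimates and incoming/outgoing operators.

### What is new

Each of the three stages is replaced by a shorter argument.

1. **The cutoff is frozen.** We keep the cutoff at its value at time $t$ while integrating from $t$ to infinity. It is never differentiated, so no positivity or commutator argument is needed.
2. **Convexity replaces the phase space decomposition.** A straight line that is outside a convex space-time cone at time $t$ avoids the cone at all earlier times or at all later times. One estimate along such lines gives both the wave operator and the localization.
3. **All moving centres are treated at once.** Theorem C follows from one double Duhamel identity and dominated convergence.

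The case $1<\delta\le2$ of B(iii), the larger range in B(i), the bound B(ii), and the arbitrary radius in Theorem C go beyond [SW].

Several ingredients are borrowed. The forward/backward principle is Enss's. The weak limit and the double Duhamel pairing are used as in [T2]. The wave packet transform is that of Córdoba and Fefferman [CF]. Yoneyama and Kato [YK] used it with band-limited windows in Cook's method, and inequality (5) below is a rescaled variant of their basic estimate. No result from these papers is assumed.

### Standard facts

Besides Plancherel's theorem, we use the following properties of the free group.

- **(F1)** $\|U(s)h\|_{L^\infty}\le C|s|^{-n/2}\|h\|_{L^1}$.
- **(F2)** $\big(U(s)[e^{ik\cdot x}h]\big)(x)=e^{ik\cdot x-is|k|^2}\,(U(s)h)(x-2sk)$.
- **(F3)** $xU(s)=U(s)(x+2sP)$.
- **(F4)** If $h\in L^2$ and the sets $S_t$ have measure $o(t^n)$, then $\|U(t)h\|_{S_t}\to0$.

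Property (F4) follows from (F1) for $h\in L^1\cap L^2$, and then for all $h$ by density.

## 2. Frozen cutoffs and Theorem A

**Lemma 1.** *Let $A_t$ be bounded operators on $L^2$ that tend strongly to the identity. Suppose that*

$$
\eta(t):=\sup_{b\ge t}\big\|A_t\big(\phi(b)-\phi(t)\big)\big\|\to0 .
$$

*Then $\phi(t)$ has a weak limit $\psi_+$, and $\|A_t\phi(t)-\psi_+\|\to0$.*

*Proof.* Since $\phi$ is bounded, every sequence of times tending to infinity has a subsequence $b_j$ along which $\phi(b_j)$ converges weakly. Let $\psi_+$ be any such limit. Weak lower semicontinuity of the norm gives $\|A_t(\psi_+-\phi(t))\|\le\eta(t)$. Hence

$$
\|A_t\phi(t)-\psi_+\|\le\eta(t)+\|A_t\psi_+-\psi_+\|\to0 .
$$

All the subsequential weak limits therefore equal $\lim A_t\phi(t)$, so $\phi(t)\rightharpoonup\psi_+$. ∎

**Proof of Theorem A.** Take $A_t=\chi(x/t^\alpha)$. For Schwartz $h$ and $b\ge t$, formula (1), (F1) and Cauchy–Schwarz give

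$$
\big|\langle A_t(\phi(b)-\phi(t)),h\rangle\big|\le C\|A_th\|_{L^1}\int_t^\infty s^{-n/2}\,ds\le Ct^{\,n\alpha/2+1-n/2}\|h\|.
$$

The exponent is negative when $\alpha<1-2/n$, so Lemma 1 applies. ∎

## 3. Proof of Theorem B

Fix $\kappa\in(\kappa_0,1)$, and let $t$ be so large that $t^{\kappa-1/2}\ge8$. The objects $\rho$, $W$, $\Gamma_s$ and $\Gamma^\pm$ below depend on $t$. The constants depend on neither $t$ nor $s$.

We work with the cone $\{(s,x):s\ge0,\ |x|<\rho(s)\}$, where

$$
\rho(s)=t^\kappa(1+s/t),\qquad\text{so that}\qquad\int_0^\infty\rho(s)^{-\delta}\,ds=\frac{t^{1-\kappa\delta}}{\delta-1}. \tag{3}
$$

The condition $\kappa>1/\delta$ makes this integral tend to zero. The condition $\kappa>1/2$ makes the cone much wider than a free wave packet of initial width $\sqrt t$.

### Step 1. Wave packets follow straight lines

Fix $g$ with $\|g\|=1$ and $\hat g\in C_c^\infty(\{|\xi|<1\})$, and put $g_t(x)=t^{-n/4}g(x/\sqrt t)$. We claim that

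$$
\|U(s)g_t\|_{|x|\ge\rho(s)/2}\le C\rho(s)^{-\delta}\qquad(s\ge0). \tag{4}
$$

To see this, write $U(\sigma)g(x)=c\int e^{i\Phi}\hat g\,d\xi$ with $\Phi=x\cdot\xi-\sigma|\xi|^2$. Suppose $\sigma\ge0$ and $|x|\ge4(1+\sigma)$, and let $\partial$ be the $\xi$-derivative in the direction $x/|x|$. On the support of $\hat g$,

$$
\partial\Phi\ge|x|/2,\qquad|\partial^2\Phi|\le|x|/2,\qquad\partial^3\Phi=0 .
$$

Repeated integration by parts gives $|U(\sigma)g(x)|\le C_M|x|^{-M}$ for every $M$. Consequently, for every $M$,

$$
\|U(\sigma)g\|_{|x|\ge a}\le C_Ma^{-M}\qquad\text{when }a\ge4(1+\sigma).
$$

By scaling, the left side of (4) is this norm with $\sigma=s/t$ and $a=\frac12t^{\kappa-1/2}(1+s/t)$. Choose $M$ with $M(\kappa-\frac12)\ge\kappa\delta$. Then also $M\ge\delta$, and (4) follows.

A *ray* is a path $\gamma(s)=y+2sk$ with $y,k\in\mathbb R^n$. We give the set of rays the measure $d\gamma=dy\,dk$ and define

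$$
g_\gamma(x)=(2\pi)^{-n/2}e^{ik\cdot x}g_t(x-y),\qquad Wh(\gamma)=\langle h,g_\gamma\rangle .
$$

Let $\Gamma_s=\{\gamma:|\gamma(s)|\ge\rho(s)\}$ be the set of rays that are outside the cone at time $s$.

**Lemma 2.** *The map $W$ is an isometry from $L^2(\mathbb R^n)$ into $L^2(d\gamma)$. For $h\in L^2$, $s\ge0$ and $\rho=\rho(s)$,*

$$
\|WU(-s)h\|_{\Gamma_s}\le\|h\|_{|x|\ge\rho/2}+C\rho^{-\delta}\|h\|, \tag{5}
$$

$$
\|h\|_{|x|\ge2\rho}\le\|WU(-s)h\|_{\Gamma_s}+C\rho^{-\delta}\|h\|. \tag{6}
$$

*Proof.* Put $z=\gamma(s)$, so that $d\gamma=dz\,dk$. By (F2),

$$
|WU(-s)h(\gamma)|=|\langle h,U(s)g_\gamma\rangle|=(2\pi)^{-n/2}\Big|\int e^{-ik\cdot x}h(x)\,\overline{(U(s)g_t)(x-z)}\,dx\Big| .
$$

For measurable $B\subset\mathbb R^n$, Plancherel's theorem in $k$ therefore gives

$$
\int_{\gamma(s)\in B}|WU(-s)h|^2\,d\gamma=\int|h(x)|^2m(x)\,dx,\qquad m(x)=\int_B|(U(s)g_t)(x-z)|^2\,dz .
$$

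If $B=\mathbb R^n$, then $m=1$, so $W$ is an isometry.

Now take $B=\{|z|\ge\rho\}$. Then $0\le m\le1$. By (4), $m(x)\le C\rho^{-2\delta}$ for $|x|<\rho/2$, and $1-m(x)\le C\rho^{-2\delta}$ for $|x|\ge2\rho$. These two bounds give (5) and (6). ∎

### Step 2. The main estimate

Define the closed sets

$$
\Gamma^-=\bigcap_{0\le s\le t}\Gamma_s,\qquad\Gamma^+=\bigcap_{s\ge t}\Gamma_s .
$$

For each ray, the function $s\mapsto|\gamma(s)|-\rho(s)$ is convex. If it is negative at some time before $t$ and at some time after $t$, then it is negative at $t$. Hence

$$
\Gamma_t=\Gamma^-\cup\Gamma^+. \tag{7}
$$

By (5) and the hypothesis on $f$,

$$
\|WU(-s)f(s)\|_{\Gamma_s}\le C\rho(s)^{-\delta}\qquad(s\ge0).
$$

Integrate over $[0,t]$ and over $[t,b]$. Duhamel's formula and (3) give, for every $b\ge t$,

$$
\boxed{\;\big\|W\big(\phi(t)-\phi(0)\big)\big\|_{\Gamma^-}+\big\|W\big(\phi(b)-\phi(t)\big)\big\|_{\Gamma^+}\le Ct^{1-\kappa\delta}.\;} \tag{8}
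$$

### Step 3. The wave operator

Given $\alpha,\beta$ as in (i), choose $\kappa$ with $\max\{\alpha,\kappa_0\}<\kappa<1-\beta$. The operators

$$
A_t=\chi(x/t^\alpha)\big(1-\chi(t^\beta P)\big)
$$

are uniformly bounded and tend strongly to the identity. We check the hypothesis of Lemma 1 by duality. Let $\|u\|=1$ and put

$$
w=A_t^*u=\big(1-\chi(t^\beta P)\big)\chi(x/t^\alpha)u .
$$

The next two statements hold uniformly in $u$.

*(a) For large $t$, $Ww$ vanishes outside $\Gamma^+\cup\Gamma_0$.*

If $|k|<2t^{\kappa-1}$, then $\hat g_\gamma$ is supported where

$$
|\xi|\le|k|+t^{-1/2}\le3t^{\kappa-1}\le t^{-\beta}/2 .
$$

There $\hat w=0$, so $Ww(\gamma)=0$. If instead $|k|\ge2t^{\kappa-1}$ and $\gamma\notin\Gamma_0$, then $|y|<t^\kappa$. For $s\ge t$ we get $|\gamma(s)|\ge t^\kappa(4s/t-1)\ge\rho(s)$, so $\gamma\in\Gamma^+$.

*(b) $\|Ww\|_{\Gamma_0}\to0$ as $t\to\infty$.*

For large $t$, the function $\chi(x/t^\alpha)u$ is supported in $|x|\le t^\kappa/4$. The operator $\chi(t^\beta P)$ is convolution with $t^{-n\beta}K(x/t^\beta)$ for a fixed Schwartz function $K$. By (5) at $s=0$ and Young's inequality,

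$$
\|Ww\|_{\Gamma_0}\le\|w\|_{|x|\ge t^\kappa/2}+Ct^{-\kappa\delta}\le C\int_{|x|\ge t^{\kappa-\beta}/4}|K|\,dx+Ct^{-\kappa\delta}.
$$

This tends to zero because $\beta<1-\kappa<\kappa$.

Since $\langle A_th,u\rangle=\langle Wh,Ww\rangle$, statements (a) and (b) give

$$
\|A_th\|\le C\|Wh\|_{\Gamma^+}+o(1)\|h\|,
$$

with $o(1)$ independent of $h\in L^2$. Take $h=\phi(b)-\phi(t)$ and use (8). Lemma 1 now gives the weak limit $\psi_+$ and proves (i).

### Step 4. Localization

Let $\kappa\in(\kappa_0,1)$ be arbitrary again. Note that $U(-t)r(t)=\phi(t)-\psi_+$. Letting $b\to\infty$ in (8) and using weak lower semicontinuity, we get

$$
\|WU(-t)r(t)\|_{\Gamma^+}\le Ct^{1-\kappa\delta}.
$$

On $\Gamma^-$, write $U(-t)r(t)=\big(\phi(t)-\phi(0)\big)+r(0)$. Apply (8) to the first term. Since $\Gamma^-\subset\Gamma_0$, we may apply (5) at $s=0$ to the second. This gives

$$
\|WU(-t)r(t)\|_{\Gamma^-}\le\|r(0)\|_{|x|\ge t^\kappa/2}+Ct^{1-\kappa\delta}.
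$$

By (7), the sum of these two bounds controls $\|WU(-t)r(t)\|_{\Gamma_t}$. Now apply (6) at $s=t$, where $\rho(t)=2t^\kappa$. This proves (ii).

For (iii), put $\chi_t=\chi\big(x/(1+t)^\kappa\big)$. Then

$$
\psi(t)-U(t)\psi_+-\psi_{wl}(t)=(1-\chi_t)\,r(t)-\chi_t\,U(t)\psi_+ .
$$

The first term tends to zero by (ii), applied with any exponent in $(\kappa_0,\kappa)$. The second tends to zero by (F4), because $\kappa<1$. The moment bound holds because $\psi_{wl}(t)$ is bounded in $L^2$ and supported in $|x|\le(1+t)^\kappa$. ∎

## 4. Proof of Theorem C

Shrinking $R$ strengthens the conclusion, so we may assume $R(t)\le\sqrt t$ for large $t$. The statement does not involve $\chi$, so we may also take $0\le\chi\le1$. Put

$$
r(t)=\psi(t)-U(t)\psi_+,\qquad\theta_t(x)=\prod_{j=1}^N\Big(1-\chi\Big(\frac{x-tv_j}{R(t)}\Big)\Big).
$$

Then $0\le\theta_t\le1$, and $\theta_t=1$ outside the union of the balls $B_j=\{|x-tv_j|\le R(t)\}$. It suffices to prove that

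$$
\langle\theta_tr(t),r(t)\rangle\to0, \tag{9}
$$

since we can then take $\psi_j(t)$ to be the restriction of $r(t)$ to $B_j\setminus\bigcup_{l<j}B_l$.

Duhamel's formula, used on $[0,t]$ and on $[t,t+T]$, gives

$$
r(t)=U(t)r(0)-i\int_0^tU(\sigma)f(t-\sigma)\,d\sigma,
$$

$$
i\int_0^TU(-\tau)f(t+\tau)\,d\tau\rightharpoonup r(t)\qquad(T\to\infty).
$$

Pairing the two formulas, we obtain

$$
\langle\theta_tr(t),r(t)\rangle=\langle\theta_tU(t)r(0),r(t)\rangle-\lim_{T\to\infty}\int_0^T\!\!\int_0^tI_t(\sigma,\tau)\,d\sigma\,d\tau, \tag{10}
$$

where

$$
I_t(\sigma,\tau)=\big\langle U(\tau)\,\theta_t\,U(\sigma)f(t-\sigma),\,f(t+\tau)\big\rangle .
$$

The first term on the right of (10) equals

$$
\langle r(0),\phi(t)-\psi_+\rangle-\langle(1-\theta_t)U(t)r(0),r(t)\rangle .
$$

It tends to zero by weak convergence and (F4). For the double integral we need two bounds.

*An integrable bound, uniform in $t$.* Translations and dilations do not change $\|\hat\chi\|_{L^1}$. So each factor of $\theta_t$ is the Fourier transform of a measure whose total variation is bounded independently of $t$. Convolving these measures gives

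$$
\theta_t(x)=\int e^{ik\cdot x}\,d\mu_t(k),\qquad|\mu_t|(\mathbb R^n)\le C .
$$

By (F2) and (F1), for every $k$,

$$
\|U(\tau)e^{ik\cdot x}U(\sigma)h\|_{L^\infty}=\|U(\sigma+\tau)h\|_{L^\infty}\le C(\sigma+\tau)^{-n/2}\|h\|_{L^1}.
$$

Integrating against $\mu_t$ gives $|I_t|\le C(\sigma+\tau)^{-n/2}$. Also $|I_t|\le C$, since $f$ is bounded in $L^2$. Hence

$$
|I_t(\sigma,\tau)|\le C(1+\sigma+\tau)^{-n/2}.
$$

The right side is integrable over $[0,\infty)^2$ because $n\ge5$.

*Pointwise convergence.* For each $j$ we have $\theta_t(x)\le2|x-tv_j|/R(t)$. By (F3) and (2),

$$
\|\theta_tU(\sigma)f_j(t-\sigma)\|\le\frac2{R(t)}\big\|\big(x-(t-\sigma)v_j-\sigma v_j+2\sigma P\big)f_j(t-\sigma)\big\|\le\frac{C(1+\sigma)}{R(t)} .
$$

Summing over $j$ shows that $I_t(\sigma,\tau)\to0$ for fixed $\sigma$ and $\tau$.

By dominated convergence, the double integral in (10) tends to zero. This proves (9) and the theorem. ∎
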